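\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\Z}{\mathbb Z}

\title{Worst Case of Shellsort for Typical Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We determine, up to a factor $(\log\log\log n)^2$, the best worst-case running time that Shellsort can have when its increments are typical integers of prescribed sizes. It is $n\log^2n$. In particular, such increments do not attain the general lower bound of Plaxton, Poonen and Suel. We first recall the algorithm and the known estimates.

Let $H\subset\{1,\dots,n-1\}$ be a set of \emph{increments} containing $1$. An array $A(1),\dots,A(n)$ of distinct keys is \emph{$h$-sorted} if $A(x)<A(x+h)$ for all admissible $x$. The \emph{$h$-pass} sorts each residue class of positions modulo $h$ by straight insertion. Shellsort~\cite{Shell} performs the $h$-passes for $h\in H$ in decreasing order. Denote by $T(H)$ the largest number of comparisons that it makes on $n$ keys. An $h$-pass with $E$ exchanges makes between $\max(n-h,E)$ and $n+E$ comparisons.

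All logarithms are binary, and $c,C$ are positive absolute constants which may change from line to line. We write $\{y\}$ for the fractional part of $y$ and $\|y\|$ for its distance to $\Z$. The number $n$ is large, and
$$L=\log n,\qquad \ell=\log\log n .$$

No pass destroys $g$-sortedness (see~\cite[\S5.2.1]{Knuth}). Hence before the $h$-pass the array is sorted at every distance which is a sum of larger increments, and upper bounds for $T(H)$ usually come from the Frobenius problem. The simplest example is the set of all numbers $2^i3^j<n$, for which Pratt~\cite{Pratt} obtained $T(H)=O(nL^2)$. Related constructions with $m$ increments give $mn^{1+O(1/\sqrt m)}$ (see~\cite{IS,Poonen}). In the other direction one has the following theorem of Plaxton, Poonen and Suel~\cite{PPS,Poonen,PS}.

\begin{Th}\label{T1}
If $H$ has $m$ elements, then $T(H)\ge cn^{1+c/\sqrt m}$. For every $H$,
$$T(H)\ge cn\Bigl(\frac{\log n}{\log\log n}\Bigr)^2 .$$
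\end{Th}

To our knowledge the gap of $(\log\log n)^2$ between this bound and Pratt's has not been narrowed since 1992. Cypher~\cite{Cypher} has a stronger bound for Shellsort networks, but a network pays for comparisons that insertion may skip. Zang~\cite{Zang} and Zhao and Ni~\cite{ZN} recently treated particular families of increments. Du and Wan~\cite{DW} and Pang~\cite{Pang} showed that suitable random increments sort each fixed input in expected time $O(nL)$. We also take random increments, but our input is chosen after them.

Fix an integer $b$ with $1\le b\le\ell$. A \emph{cell} is the set of all integers with a given number of binary digits and given first $b$ digits. Integers below $2^b$ are cells by themselves. For $b=1$ the cells are the intervals $[2^s,2^{s+1})$. Take any finite list of cells contained in $[1,n)$, with repetitions allowed. Draw one integer from each cell of the list, uniformly and independently, and let $H$ consist of these \emph{draws} and the number $1$. Thus the number of increments and their approximate sizes are arbitrary, and only the lower digits are left to chance. A statement holds for \emph{typical} $H$ if its probability tends to $1$ as $n\to\infty$, uniformly in $b$ and in the list.

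For typical $H$ the first bound of Theorem~\ref{T1} can be multiplied by $\log^2n$.

\begin{Th}\label{T2}
Let $m\ge1$, and let at most $m$ cells of the list meet $[n^{1/2},n^{3/4}]$. If $\lambda=L/\sqrt m$ satisfies $\lambda\ge5000(b+\log\ell)$, then for typical $H$
$$T(H)\ge nL^2\,2^{\lambda/1000}.$$
\end{Th}

This estimate has a counterpart from above.

\begin{Th}\label{T3}
Let $1500\le k\le L$, and let the list consist of $k$ copies of each interval $[2^s,2^{s+1})$, $1\le s<\lfloor L\rfloor$. If $m$ is the length of the list, then for typical $H$
$$T(H)\le m\,n^{1+C/\sqrt m}.$$
For $k=\lfloor L\rfloor$ this gives $T(H)=O(n\log^2n)$.
\end{Th}

For these lists, therefore, $T(H)=mn^{1+\Theta(1/\sqrt m)}$ as long as $m\le c(L/\log\ell)^2$. Our main theorem covers every list.

\begin{Th}\label{T4}
For any list of cells and typical $H$,
$$T(H)\ge cn\Bigl(\frac{\log n}{b+\log\log\log n}\Bigr)^2 .$$
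\end{Th}

This exceeds the bound of Theorem~\ref{T1} by an unbounded factor whenever $b=o(\log\log n)$. For $b=O(\log\log\log n)$ it is within $O((\log\log\log n)^2)$ of Pratt's bound. We do not prove it for \emph{every} $H$, and that problem remains open.

The earlier lower bounds use an input which is already sorted for all increments above one scale, and they count the work needed to remove its inversions. We instead construct one input on which $L^2/(2^b\ell)^{O(1)}$ different passes each reverse long arithmetic progressions of keys. Section~\ref{S2} contains this construction and derives Theorems~\ref{T2} and~\ref{T4}. The facts about random increments used there are established in Section~\ref{S3}, together with Theorem~\ref{T3}.

\section{The lower bound for $T(H)$}\label{S2}

We begin with the case when some range of sizes contains few increments. The lemma below is a form of Theorem~\ref{T1}. Characters which are almost trivial on the increments are used for a similar purpose in~\cite{Zang,ZN}.

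\begin{Le}\label{L1}
Let $Q\ge16$ be an integer and $n^{1/2}\le Y\le n^{3/4}/Q$. If $(Y,QY]$ contains at most $L/(3\log Q)$ increments, then $T(H)\ge cnQ$.
\end{Le}

\begin{proof}
Put $q=\lfloor\sqrt n\rfloor$. Since $Q^{L/(3\log Q)}<q$, the pigeonhole principle gives $\theta=a/q\notin\Z$ with $\|\theta g\|\le1/Q$ for all $g\in H\cap(Y,QY]$. Take the keys $A(x)=x+QY\|\theta x\|$, with ties broken arbitrarily. This array is $g$-sorted for every increment $g>Y$, so all exchanges are made at distances at most $Y$.

Among any $q$ consecutive integers $x$, at least $q/3$ have $\|\theta x\|\ge1/4$ and at least $q/8$ have $\|\theta x\|\le1/8$. If $x$ is of the first kind, $y$ is of the second kind and $x<y<x+QY/8$, then $A(x)>A(y)$. So there are at least $cnQY$ inversions, and one exchange removes fewer than $2Y$ of them.
\end{proof}

When increments are plentiful we use the following configuration. For integers $\rho\ge1$ and $K\ge16\rho$ put
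$$J=\rho+1,\qquad P=2J+1,\qquad \delta=\frac1{32K\rho},\qquad \zeta=\frac1{64\rho}.$$
Given increments $g_0<g_1<\dots<g_K$, define
$$\gamma_0=g_0,\qquad e_i=g_i-\gamma_{i-1},\qquad \gamma_i=\gamma_{i-1}+2e_i\qquad(1\le i\le K).$$
Thus $\gamma_i$ is the reflection of $\gamma_{i-1}$ in $g_i$. We call these increments a \emph{ladder} with \emph{base} $g_0$ and \emph{margin} $\mu>0$ if
\begin{itemize}
\item[(a)] $\mu\le e_i\le g_0/K$ for $1\le i\le K$;
\item[(b)] no increment lies in $(g_0,g_0+\mu)$;
\item[(c)] for some real $\theta$ the function $v(g)=P\{\theta g\}$ satisfies $v(g_0)=2$, $1-\delta\le v(g_i)\le1$ for $1\le i\le K$, and $v(g)\le\zeta$ for all other increments $g\in(g_0,7Jg_0]$.
\end{itemize}
By (a) we have $\gamma_{i-1}<g_i<\gamma_i\le3g_0$.

\begin{Le}\label{L2}
For every ladder there are involutions $\tau_i(x)=x+t_i(x)g_i$ of $\Z$, $0\le i\le K$, with the following properties. The functions $t_i$ are periodic and integer-valued, and the mean value of $|t_i|$ is at least $\rho/4$. The maps $\sigma_i=\tau_0\circ\dots\circ\tau_i$ satisfy $|\sigma_i(x)-x|\le3Jg_0$ and
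\begin{equation}\label{sorted}
\sigma_i(x+g)-\sigma_i(x)\ge\mu\qquad(x\in\Z,\ g\in H,\ g>g_i).
\end{equation}
\end{Le}

\begin{proof}
Let $\varphi$ be a real number, to be chosen at the end. Define $u(x)\in[-J,J+1)$ by $u(x)\equiv P\theta x+\varphi\pmod P$, and call $M(x)=\lfloor u(x)\rfloor$ the level of $x$. Since $v(g_0)=2$, the number $\theta$ is rational and $u$ is periodic. Put $t_0=-M$. Then $u(\tau_0x)=u(x)-2M(x)$, so $\tau_0$ changes the sign of the level and is an involution.

For $i\ge1$ put $\alpha_i=\frac18+\frac i{8K}$, and for $1\le i\le K$ put
$$\varepsilon_i=1-v(g_i)\in[0,\delta],\qquad d_i(x)=\|u(x)+\varepsilon_iM(x)\|,$$
$$E_i=\bigl\{x:\ |M(x)|\le\rho,\ \ d_i(x)\ge\alpha_i+\delta|M(x)|\bigr\}.$$
Let $t_i=-2M$ on $E_i$ and $t_i=0$ elsewhere. The numbers $d_i$ and $\|u\|$ differ by at most $\delta|M|$, and $2\rho\delta<1/(8K)$. Therefore
\begin{equation}\label{nest}
\{|M|\le\rho,\ \|u\|\ge\alpha_{i+1}\}\subset E_i\subset\{|M|\le\rho,\ \|u\|\ge\alpha_i\}.
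\end{equation}
In particular $E_1\supset E_2\supset\dots\supset E_K$.

Let $x\in E_i$ have level $M$. Then $u(\tau_ix)\equiv u(x)-2M+2\varepsilon_iM\pmod P$, and $|2\varepsilon_iM|<1/8\le\|u(x)\|$. Hence $\tau_ix$ has level $-M$ and $d_i(\tau_ix)=d_i(x)$. So $\tau_ix\in E_i$, and $\tau_i$ is an involution.

We claim that
\begin{equation}\label{formula}
\sigma_i(x)=x-\gamma_{l(x)}M(x)=x-g_0M(x)+\sum_{j=1}^ie_jt_j(x),
\end{equation}
where $l(x)$ is the number of the sets $E_1,\dots,E_i$ that contain $x$. This is clear for $i=0$. In passing from $i-1$ to $i$ nothing changes outside $E_i$, while on $E_i$
$$\sigma_i(x)=\sigma_{i-1}(\tau_ix)=x-2Mg_i+\gamma_{i-1}M=x-\gamma_iM .$$
This proves \eqref{formula}, and with it the bound $|\sigma_i(x)-x|\le3Jg_0$.

For $g>7Jg_0$ this bound implies \eqref{sorted}. For the remaining $g$ write $x'=x+g$ and $M=M(x)$. Since $0\le v(g)\le1$, we always have $M(x')\le M+1$. There are two cases.

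\emph{The increment $g=g_s$ belongs to the ladder}, $s>i$. We show that
\begin{equation}\label{step}
t_j(x')-t_j(x)\ge-2\qquad(1\le j\le i).
\end{equation}
We may assume that one of $x,x'$ lies in $E_j$. At that point $\|u\|\ge1/8$ and the level is at most $J-1$ in absolute value. Hence $M(x')=M+1$ and
$$|d_j(x')-d_j(x)|\le|\varepsilon_j-\varepsilon_s|\le\delta .$$
It follows that for $M<0$ the inclusion $x\in E_j$ implies $x'\in E_j$, and for $M\ge0$ the inclusion $x'\in E_j$ implies $x\in E_j$. If both points lie in $E_j$, the difference in \eqref{step} is $-2$. If only $x$ does, it is $2M\ge0$. If only $x'$ does, it is $-2(M+1)\ge0$. Now \eqref{formula} and \eqref{step} give
$$\sigma_i(x')-\sigma_i(x)\ge g_s-\gamma_i\ge e_{i+1}\ge\mu .$$

\emph{The increment $g$ does not belong to the ladder}, so $v(g)\le\zeta$. If $l(x)=l(x')=0$, then $\sigma_i(x')-\sigma_i(x)\ge g-g_0\ge\mu$ by (b). Otherwise one of the two points lies in $E_1$. Then both have the same level $M$, with $|M|\le\rho$, and their values of $\|u\|$ differ by at most $\zeta$. By \eqref{nest} we get $|l(x')-l(x)|\le8K\zeta+2$. Therefore
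$$\sigma_i(x')-\sigma_i(x)\ge g-(8K\zeta+2)\,\frac{2g_0}K\,\rho\ge g-\frac{g_0}2\ge\mu .$$
This proves \eqref{sorted}.

Finally, $\alpha_{K+1}\le5/16$. So by \eqref{nest} all $|t_i|$ with $i\ge1$ are at least $2|M|$ where $|M|\le\rho$ and $\|u\|\ge5/16$, and $|t_0|=|M|$ everywhere. If $\varphi$ is uniform on $[0,P)$, then $u(x)$ is uniform on $[-J,J+1)$ for each $x$. The expected mean value of $|t_K|$ is thus at least
$$\frac38\cdot\frac{2\rho(\rho+1)}{2\rho+3}\ge\frac\rho4 .$$
Fix $\varphi$ for which the mean is this large, and recall that $|t_i|\ge|t_K|$ for $i\ge1$. Since $P$ is odd and $v(g_0)=2$, all levels occur equally often, so $|t_0|$ has mean $J(J+1)/P\ge\rho/4$.
\end{proof}

The passes of a ladder turn $\sigma_K$ exactly into the identity. They never compare keys that differ by less than $\mu$ in a way that could disturb a finer arrangement, so ladders of very different sizes can act on the same input. The precise statement is as follows.

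\begin{Prop}\label{P1}
Let $H$ contain $N$ ladders with common $K$ and $\rho$, with bases $G_p$ and margins $\mu_p$. Suppose that $G_1\le n/(24J)$ and $12JG_{p+1}<\mu_p$ for $1\le p<N$. Then
$$T(H)\ge nNK\rho/24 .$$
\end{Prop}

\begin{proof}
Since $\mu_p\le G_p$, ladder $p+1$ lies entirely below $G_p/2$. Let $\sigma_i^{(p)}$ be the maps of Lemma~\ref{L2} for ladder $p$. Put $B_N=\mathrm{id}$ and $B_{p-1}=B_p\circ\sigma_K^{(p)}$. For $p\ge1$,
$$|B_p(x)-x|\le\sum_{q>p}3JG_q<\mu_p/2 ,$$
so $B_p(y)>B_p(x)$ whenever $y-x\ge\mu_p$. By \eqref{sorted}, the infinite array $B_p\circ\sigma_i^{(p)}$ is $g$-sorted for every increment $g>g_i^{(p)}$.

Start from $B_0$ and go through $H$ in decreasing order. At $h=g_i^{(p)}$ compose the current array on the right with $\tau_i^{(p)}$, and at all other $h$ do nothing. We meet the arrays
$$B_1\circ\sigma_K^{(1)},\ \dots,\ B_1\circ\sigma_0^{(1)},\ B_2\circ\sigma_K^{(2)},\ \dots,\ B_N\circ\sigma_0^{(N)},\ \mathrm{id}.$$
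The step belonging to $h$ transposes keys within residue classes modulo $h$, and its result is $h$-sorted. In all these arrays each key is within $6JG_1\le n/4$ of its position.

Now run Shellsort on $B_0(1),\dots,B_0(n)$. Fix $w\in[n/4,3n/4]$ and call the keys not exceeding $w$ small. In each of the infinite arrays, all positions $x\le0$ hold small keys and no position $x>n$ does. So the step belonging to $h$ preserves the number of small keys in each residue class within $[1,n]$, and it places them first in the class. The $h$-pass does the same. By induction, the small keys occupy the same positions of $[1,n]$ in the two processes. Comparing the thresholds $w-1$ and $w$, we see that each integer key $w\in[n/4+1,3n/4]$ moves in the same way in both. There are at least $n/3$ such keys.

A key at position $x$ makes $|t_i^{(p)}(x)|$ steps of length $g_i^{(p)}$ in the corresponding pass. All our maps commute with translation by a common period. Hence the total number of steps made by the key $w$ is a periodic function of $w$, with mean at least $NK\rho/4$. After conjugating all the maps by a suitable translation, its average over $[n/4+1,3n/4]$ is at least as large. One exchange accounts for two steps, and the proposition follows.
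\end{proof}

Let $\nu(S)$ be the expected number of draws in a set $S$. The next statement is proved in Section~\ref{S3}.

\begin{Prop}\label{P2}
In the setting of Theorem~\ref{T2} let $\lambda<100\ell$, and put
$$\rho=\lfloor2^{\lambda/400}\rfloor,\qquad K=\Bigl\lfloor\frac L{2^b\ell^4}\Bigr\rfloor .$$
Suppose that
\begin{equation}\label{dense}
\nu\bigl[y/(8L^3),\,y\bigr)\ge\frac L{10\ell}
\end{equation}
whenever this interval lies in $[n^{1/2},n^{3/4}]$. Then typical $H$ contains $N\ge L/(500\ell)$ ladders which satisfy the hypotheses of Proposition~\ref{P1}.
\end{Prop}

For these parameters
\begin{equation}\label{rho}
(2^b\ell)^{12}\le\rho\le L^{1/4},
\end{equation}
and in particular $K\ge16\rho$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that $\lambda\ge100\ell$, and put $Q=\lfloor2^{\lambda/20}\rfloor$. The range $[n^{1/2},n^{3/4}]$ contains at least $L/(5\log Q)$ disjoint intervals $(Y,QY]$. One of them holds at most $5m\log Q/L\le L/(3\log Q)$ increments. Lemma~\ref{L1} gives $T(H)\ge cnQ\ge nL^22^{\lambda/40}$.

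Now let $\lambda<100\ell$. If \eqref{dense} fails for some interval, put $Q=2^{\lfloor3\ell\rfloor}$. That interval contains $[Y,2QY)$ for some power of two $Y$. The latter is a union of cells, so it always holds fewer than $L/(10\ell)$ draws. Lemma~\ref{L1} gives $T(H)\ge cnL^3\ge nL^22^{\lambda/200}$.

If \eqref{dense} holds, then Propositions~\ref{P1} and~\ref{P2} and \eqref{rho} give, for typical $H$,
$$T(H)\ge cnL^2\frac{\rho}{2^b\ell^5}\ge nL^2\rho^{1/2}\ge nL^22^{\lambda/1000}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Define $m$ by $L/\sqrt m=5000(b+\log\ell)$. If at most $m$ cells of the list meet $[n^{1/2},n^{3/4}]$, apply Theorem~\ref{T2}. Otherwise select $\lceil m\rceil$ such cells. Any two of their draws coincide with probability $O(L/\sqrt n)$, so typically they are all distinct. They are less than $n/2$, and each of the corresponding passes makes at least $n/2$ comparisons.
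\end{proof}

\section{Statistical properties of random increments}\label{S3}

Condition (c) will come from a quantitative form of Kronecker's theorem. We prove it by the product method of Bohr and Jessen~\cite{BJ}.

\begin{Le}\label{L3}
For $1\le j\le k$ let $a_j$ and $D_j\ge1$ be integers, and let $\xi_j>0$ satisfy
$$k(2D_j+1)\exp(-4D_j\xi_j^2)<1 .$$
Suppose that $\sum c_ja_j\ne0$ for all nonzero integer vectors with $|c_j|\le D_j$. Then for any real $y_1,\dots,y_k$ there is $\theta$ with $\|\theta a_j-y_j\|<\xi_j$ for all $j$.
\end{Le}

\begin{proof}
The function $\cos^{2D_j}\pi y$ is a trigonometric polynomial of degree $D_j$, with mean at least $1/(2D_j+1)$. It does not exceed $\exp(-4D_j\|y\|^2)$. Dividing it by its mean, we get $F_j\ge0$ with $F_j(y)<1/k$ for $\|y\|\ge\xi_j$. There are no relations with $|c_j|\le D_j$, so the product $\prod_jF_j(\theta a_j-y_j)$ and each of its subproducts have integral $1$ over $0\le\theta\le1$. The set where the $j$-th inequality fails therefore contributes less than $1/k$ to the integral of the full product. These $k$ sets cannot cover $[0,1]$.
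\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Put $\kappa=L/\lambda>L/(100\ell)$. The weight $\nu\{x\}$ is constant on each cell, and the cell of $x$ has more than $x/2^b$ elements. So
\begin{equation}\label{atom}
\nu\{x\}\le2^bm/x\le L^3/x\qquad(n^{1/2}\le x\le n^{3/4}).
\end{equation}

\emph{Choice of scales.} Place $\lfloor L/(120\ell)\rfloor$ consecutive intervals $[Y,L^{12}Y)$ in $[n^{0.6},n^{0.7}]$ and keep every second one. At least $L/(500\ell)$ of the intervals kept have measure at most $500m\ell/L$. Each of these contains at least $6\ell/\log(8J)$ disjoint intervals $[y,8Jy)$, and for one of them
$$\nu[y,8Jy)\le\frac{100L\log(8J)}{\lambda^2}\le\kappa .$$
In this way we obtain $y_1,\dots,y_N$ with $N\ge L/(500\ell)$ and $y_{p+1}\le y_p/L^{12}$.

Fix $y=y_p$. Let $z$ be the largest integer with $\nu[z,y)\ge L/(100\ell)$. By \eqref{dense} and \eqref{atom},
\begin{equation}\label{local}
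z\ge y/(8L^3),\qquad\nu[z,8Jy)\le2\kappa+1 .
\end{equation}
The interval $[z,y)$ meets at most $2^{b+1}\ell$ cells. Its intersection $I$ with one of them has $\nu(I)\ge L/(200\cdot2^b\ell^2)$. Cut from the left end of $I$ consecutive blocks of $\Delta=\lfloor|I|/(7K)\rfloor$ integers, $7K$ blocks in all. Each block has measure at least $c\ell^2\ge1$. By \eqref{atom} and the inequality $|I|\le\min I$,
\begin{equation}\label{Delta}
x/L^3\le\Delta\le x/(7K)\qquad(x\in I).
\end{equation}
Nothing so far depends on the draws.

\emph{Three typical events.} First, every block contains a draw. Indeed, a block is empty with probability at most $e^{-c\ell^2}$, and there are at most $L^2$ blocks for all $p$ together.

Second, any two draws $h\le h'$ in $[n^{1/2},n^{3/4}]$ satisfy $h'-h\ge h/L^7$. There are at most $L^4$ pairs, and each fails with probability $O(2^bL^{-7})$.

Third, for each $p$ the interval $[z,8Jy)$ contains at most $3\kappa$ draws, and they satisfy no \emph{short relation}. By this we mean a nontrivial integer linear relation whose coefficients are at most $L^5$ in absolute value, all but $K+1$ of them being at most $\rho^5$. To see this, condition on the first $\lfloor L/4\rfloor$ digits of every draw. Call a draw local if these digits allow it to lie in $[z,8Jy)$. By \eqref{atom} and \eqref{local} the expected number of local draws is at most $2\kappa+2$. By Chernoff's inequality there are more than $3\kappa$ of them with probability at most $e^{-c\kappa}$. If there are at most $3\kappa$, the number of possible short relations among them is at most
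$$2^{3\kappa}(2\rho^5+1)^{3\kappa}(2L^5+1)^{K+1}\le n^{15/400+o(1)} .$$
The local draws are conditionally independent, and each is uniform on at least $n^{1/4}$ integers. So a given relation holds with probability at most $n^{-1/4}$. Summing over the relations and over $p$ proves the assertion.

\emph{Construction of the ladders.} Assume that the three events occur. Take a draw $g_0$ in the first block of $I$, and put $\mu=g_0/L^7$. Given $\gamma_{i-1}$, take a draw
$$g_i\in(\gamma_{i-1}+\Delta,\ \gamma_{i-1}+3\Delta].$$
This is possible for $i\le K$, because $\gamma_{i-1}\le g_0+6(i-1)\Delta$ and so the interval contains a whole block. Condition (a) follows from \eqref{Delta}, and (b) from the second event.

For (c) apply Lemma~\ref{L3} to the increments in $[g_0,7Jg_0]\subset[z,8Jy)$. There are at most $L$ of them. We use the following data.
\begin{center}
\begin{tabular}{c|ccc}
$a_j$&$y_j$&$\xi_j$&$D_j$\\\hline
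$g_0$&$2/P$&$\delta/(28JP)$&$L^5$\\
$g_1,\dots,g_K$&$(1-\delta/2)/P$&$\delta/(28JP)$&$L^5$\\
the others&$\zeta/(2P)$&$\zeta/(4P)$&$\rho^5$
\end{tabular}
\end{center}
By \eqref{rho}, $D_j\xi_j^2$ is at least $L$ in the first two rows and at least $c\rho\ge c\ell^{12}$ in the third. Together with the third event, this verifies the hypotheses of the lemma. Change the resulting $\theta$ by at most $\delta/(28JPg_0)$ so that $v(g_0)=2$ exactly. Each $P\theta g$ with $g\le7Jg_0$ then changes by at most $\delta/4\le\zeta/4$, and (c) follows.

The base $G_p$ lies between $y_p/(8L^3)$ and $y_p\le n^{0.7}$. Hence $G_1\le n/(24J)$ and
$$12JG_{p+1}\le12Jy_p/L^{12}<y_p/(8L^{10})\le\mu_p .\qedhere$$
\end{proof}

We turn to Theorem~\ref{T3}. For the list described there put
$$r=\bigl\lceil\sqrt{L/k}\,\bigr\rceil,\qquad R=2^r,\qquad\varepsilon=R^{-10}.$$
The following is a spectral gap estimate in the spirit of Alon and Roichman~\cite{AR}.

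\begin{Le}\label{L4}
Typical draws have the following property. For every $Y=2^s$ with $1\le s\le\lfloor L\rfloor-r$ and every real $\theta$, at least one eighth of the $kr$ draws $g\in[Y,RY)$ satisfy
$$\|\theta g\|\ge\varepsilon\min(1,Y\|\theta\|).$$
\end{Le}

\begin{proof}
If $\|\theta\|\le1/(2RY)$, then $\|\theta g\|=g\|\theta\|$ and there is nothing to prove. For the other $\theta$ it suffices to consider the multiples of $\varepsilon/(RY)$ with $\|\theta\|\ge1/(2RY)$, and to find for each of them $kr/8$ draws with $\|\theta g\|\ge2\varepsilon$. Call such $g$ good and the others bad. By Dirichlet's theorem, $|\theta-a/d|\le1/(dY)$ for some coprime $a,d$ with $1\le d\le Y$. Each cell in $[Y,RY)$ is a union of blocks of $Y$ consecutive integers.

Let $d\ge1/\varepsilon$. The bad integers in a block fall into at most $4\varepsilon d+2$ classes modulo $d$, so their proportion is at most $12\varepsilon$. The probability that half or more of the draws are bad is at most $(48\varepsilon)^{kr/2}\le2^{-2kr^2}\le n^{-2}$. The number of points $\theta$ modulo $1$ is at most $nR^{10}=n^{1+o(1)}$.

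Let $d<1/\varepsilon$. There are at most $\varepsilon^{-2}(2R/\varepsilon+1)\le R^{33}$ such points. For each of them some positive integer $y\le Y/2$ has
$$\|\theta y\|\ge\min(1/4,Y\|\theta\|/2)\ge1/(4R)\ge4\varepsilon .$$
Then $g$ and $g+y$ are never both bad, so at least a quarter of each block is good. By Hoeffding's inequality, fewer than $kr/8$ draws are good with probability at most $e^{-kr/32}$. Since $k\ge1500$ and $kr\ge\sqrt L$, we have $R^{33}e^{-kr/32}\le e^{-\sqrt L/64}$.

In both cases the total probability of failure remains $o(1)$ after summation over $s$.
\end{proof}

We measure the disorder of a permutation $A$ of $\{1,\dots,n\}$ by its total displacement $F(A)=\sum_x|A(x)-x|$, which is also used in~\cite{DW,Pang}.

\begin{Le}\label{L5}
Suppose that the conclusion of Lemma~\ref{L4} holds for $Y$. If $A$ is $g$-sorted for all draws $g\in[Y,RY)$, then $F(A)\le80R^{23}nY$.
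\end{Le}

\begin{proof}
Fix an integer $w$ with $1\le w<n$. Let $f(x)=1$ if $A(x)>w$ and $f(x)=0$ otherwise, and extend $f$ to $\Z$ by $0$ on the left and $1$ on the right. Put $\psi(x)=f(x+1)-f(x)$. By Parseval's identity,
$$V(d):=\sum_x\bigl(f(x+d)-f(x)\bigr)^2=\int_0^1|\widehat\psi(\theta)|^2\,\frac{\sin^2\pi d\theta}{\sin^2\pi\theta}\,d\theta .$$
For each of our draws $f(x+g)\ge f(x)$, so the sum telescopes and $V(g)=g\le RY$. For $1\le d\le RY$, Lemma~\ref{L4} gives
$$\|d\theta\|^2\le R^2\min(1,Y\|\theta\|)^2\le\frac{8R^{22}}{kr}\sum_g\|g\theta\|^2 .$$
Since $2\|y\|\le|\sin\pi y|\le\pi\|y\|$, we conclude that $V(d)\le V_0:=20R^{23}Y$.

Fix one draw $g$ and cut $\Z$ into blocks of length $g$. The proportion $p_j$ of ones in the $j$-th block is nondecreasing in $j$. Counting pairs of unequal values within blocks, we get $\sum_jg^2p_j(1-p_j)\le gV_0$. Hence $\sum_jg\min(p_j,1-p_j)\le2V_0$. This means that $f$ differs from some step function $\mathbf 1_{x>w'}$ in at most $2V_0$ places. Since $\sum_x(f(x)-\mathbf 1_{x>w})=0$, we have $|w-w'|\le2V_0$. So $f$ differs from $\mathbf 1_{x>w}$ in at most $4V_0$ places. The sum of these numbers of places over all $w$ is $F(A)$.
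\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $x<y$ and $A(x)>A(y)$, then one of the two keys is displaced by more than $(y-x)/2$. Charging the pair to that key, we see that the $h$-pass applied to $A$ makes at most $n+4F(A)/h$ comparisons (compare~\cite{DW,Pang}).

Let $Y=2^s$ be such that $Y/2\le h<Y$. Before the $h$-pass the array is sorted for all larger increments. If $s\le\lfloor L\rfloor-r$, Lemma~\ref{L5} bounds the cost of the pass by $CnR^{23}$. Otherwise $h\ge n/(2R)$, and $F(A)\le n^2$ gives the same bound. There are at most $m+1$ passes, and $1\le r\le2L/\sqrt m$. The theorem follows.
\end{proof}

\begin{Rem}
Zhao and Ni~\cite{ZN} ask whether every set of increments of cost $O(n\log^2n)$ owes this to short sums of earlier increments. Theorem~\ref{T3} with $k=\lfloor L\rfloor$ gives a negative answer in the following sense: typically, for every increment $h\ge\sqrt n$, no multiple $jh$ with $1\le j\le L/100$ is a sum of larger increments.

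Indeed, let $h$ be drawn from $[Y,2Y)$. The number of integers up to $LY/50$ which are sums of the other draws $g\ge Y$ is at most
$$e^{4L/50}\prod_g\bigl(1-e^{-4g/Y}\bigr)^{-1}\le e^{0.12L}\le n^{1/5}.$$
So one of the multiples $jh$ is among them with probability $O(Ln^{-3/10})$, and there are at most $L^2$ draws. For these increments, counting non-representable multiples cannot give a bound of order smaller than $n\log^3n$.
\end{Rem}

\section{Concluding remarks}

Proposition~\ref{P1} applies to any $H$. Randomness was used only to space the increments regularly and to exclude short linear relations between increments of comparable size. Our argument says nothing new about sets which are tightly clustered or rich in such relations, such as the products $a^i(a+1)^j$. It is not known whether some set of this kind has $T(H)=o(n\log^2n)$.

The factor $(\log\log\log n)^2$ in Theorem~\ref{T4} has a definite source. A ladder needs $\theta g_i$ to accuracy about $1/K$, and successive ladders must be a power of $\log n$ apart. Both requirements cost powers of $\log\log n$, which the length $\rho$ of the reversed progressions has to repay. We do not know whether this factor can be removed for typical increments.

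\end{document}
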